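\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\R{{\mathbb R}}
\def\A{{\mathbb A}}

\usepackage{url}

\title[Dynamics on finite-dimensional attractors]{On realising the dynamics of finite-dimensional attractors in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\A$ is the global attractor of a continuous map $F$ on a normed linear space, that $F$ is injective on $\A$, and that $\dim(\A)\le k$. We give a short proof that there is an embedding $e:\A\to\R^{4k+2}$ such that, for every $\epsilon>0$, the map $e\circ F\circ e^{-1}$ extends to a homeomorphism of $\R^{4k+2}$ whose global attractor contains $e(\A)$ and lies within $\epsilon$ of it. This theorem is due to Robinson and S\'anchez-Gabites, who obtained it in $\R^{4k+4}$ by way of shape theory and McMillan's cellularity criterion.

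Here the extension is given by an explicit formula of H\'enon type, and its attractor is located by a single estimate. The only results quoted in the proof are the Menger--N\"obeling embedding theorem and the Tietze--Dugundji extension theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many dissipative partial differential equations have a global attractor of finite dimension, even though their phase space is infinite-dimensional; see Hale (1988), Temam (1988), or Robinson (2001). Whether the motion on such an attractor can be reproduced by a finite-dimensional system is a separate question, raised by Eden et al.\ (1994) and pursued by Robinson (1999) and Romanov (2000). If the model is to be an ordinary differential equation then the known answers need extra hypotheses, such as an inertial manifold (Foias et al., 1988) or an embedding whose inverse is almost Lipschitz (Pinto de Moura et al., 2011).

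In discrete time no such hypotheses are needed. Robinson \& S\'anchez-Gabites (2016, Theorem 6.1; numbers refer to the arXiv version) proved that if the global attractor of a homeomorphism has dimension at most $k$, then it can be embedded in $\R^{4k+4}$, along with its dynamics, so that it lies inside the global attractor of a homeomorphism of $\R^{4k+4}$ and is $\epsilon$-dense in it. Their proof gives one embedding that serves for every $\epsilon$, and we will retain this stronger property.

They first show that the attractor has trivial shape, and use the criterion of McMillan (1964) to make an embedded copy of it cellular. Results of Brown (1960) and Garay (1991) then give a homeomorphism that attracts everything to this copy while fixing it pointwise. A high power of that homeomorphism is finally composed with a controlled extension of the dynamics, based on a trick of Klee (1955). A version for Hilbert spaces, in dimension $2k+4$, is stated in notes by Robinson (n.d.); the argument there also starts from trivial shape and McMillan's theorem.

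In this paper we show that Klee's trick can supply the attraction as well as the extension, so that shape, cellularity, and the theorems of McMillan, Brown, and Garay are not needed. Running the original system backwards on the attractor and then forwards in the ambient space gives a continuous extension $\varphi$ of the embedded dynamics whose whole range is close to the embedded attractor. Inserting a small parameter into Klee's construction then gives a homeomorphism close to $(x,y)\mapsto(\varphi(x),0)$, and this homeomorphism is the one required.

Both steps have antecedents. The first adapts the idea of pushing a convex set towards the attractor, by which one proves that attractors have trivial shape (cf.\ Garay, 1991, and Section 3 of Robinson \& S\'anchez-Gabites, 2016). In the second, the passage from a non-invertible map to a strongly dissipative invertible one follows the pattern of the map of H\'enon (1976). Barge \& Martin (1990) and Kato (1998) likewise double the dimension in order to turn continuous maps into homeomorphisms with attractors, in their case by means of inverse limits.

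We rely on two classical theorems. For the first see Hurewicz \& Wallman (1941, Chapter V); our main result needs only the existence of one embedding. The second is Theorem 4.1 of Dugundji (1951).

\begin{theorem}[Menger--N\"obeling]\label{MN}
A compact metric space $Z$ of topological dimension at most $k$ embeds in $\R^{2k+1}$. Indeed, the embeddings form a dense $G_\delta$ subset of $C^0(Z,\R^{2k+1})$.
\end{theorem}

\begin{theorem}[Tietze--Dugundji]\label{TD}
Let $C$ be a non-empty closed subset of a metric space $Y$, and let $V$ be a normed linear space. Every continuous map $h:C\to V$ has a continuous extension to $Y$ that takes its values in the convex hull of $h(C)$.
\end{theorem}

In Section 2 we construct $\varphi$ and recall a standard criterion for the existence of an attractor. In Section 3 we write down the homeomorphism, and in Section 4 we deduce the main theorem. Section 5 contains some comments that are not needed for the proof.

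\section{Attractors and continuous extensions}

\subsection{Attractors in normed spaces}

Let $E$ be a normed linear space, not necessarily complete, and write $N(Y,\epsilon)$ for the set of points at distance less than $\epsilon$ from a set $Y$. A non-empty compact set $\A\subset E$ is the \emph{global attractor} of a continuous map $F:E\to E$ if $F(\A)=\A$ and, for every bounded set $B$ and every open set $U\supset\A$, we have $F^m(B)\subset U$ for all sufficiently large $m$. Since $\A$ is compact, it is equivalent to ask this only for the sets $U=N(\A,\epsilon)$. If $F$ is injective on $\A$ then, by compactness, $F|_\A$ is a homeomorphism of $\A$.

The next lemma is the only place where we use the fact that $\A$ attracts.

\begin{lemma}\label{near}
Let $\A$ be the global attractor of a continuous map $F:E\to E$ that is injective on $\A$. Let $p:\A\to X\subset\R^n$ be a homeomorphism, and set $g=p\circ F\circ p^{-1}$. Then for every $\epsilon>0$ the homeomorphism $g:X\to X$ extends to a continuous map $\varphi:\R^n\to N(X,\epsilon)$.
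\end{lemma}

\begin{proof}
Use Theorem \ref{TD} to extend $p$ to a continuous map $P:E\to\R^n$, and fix a ball $B\supset\A$. The open set $P^{-1}(N(X,\epsilon))$ contains $\A$, so there is an $m\ge1$ such that
$$
P(F^m(B))\subset N(X,\epsilon).
$$
Since $B$ is convex, Theorem \ref{TD} also extends $p^{-1}\circ g^{1-m}:X\to\A$ to a continuous map $q:\R^n\to B$. Then $\varphi=P\circ F^m\circ q$ takes its values in $N(X,\epsilon)$, and on $X$ it equals $p\circ F^m\circ p^{-1}\circ g^{1-m}=g^m\circ g^{1-m}=g$.
\end{proof}

\subsection{Attractors in Euclidean spaces}

We write $|\cdot|$ for the Euclidean norm and $B_r$ for the closed ball of radius $r$ about the origin. The following is the usual construction of an attractor from an absorbing ball.

\begin{lemma}\label{absorb}
Let $f$ be a homeomorphism of $\R^d$, and suppose that for some $R>0$ we have $f(B_r)\subset B_{3r/4}$ whenever $r\ge R$. Then $f$ has a global attractor $A_f\subset f(B_R)$, which contains every bounded set $A$ with $f(A)=A$.
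\end{lemma}

\begin{proof}
The non-empty compact sets $f^j(B_R)$, $j\ge0$, decrease. Their intersection $A_f$ is non-empty and compact, and $f(A_f)=A_f$ because $f$ is injective. By compactness, any open set that contains $A_f$ contains $f^j(B_R)$ for all large $j$. By hypothesis, every bounded set is mapped into $B_R$ by some iterate of $f$, so $A_f$ is the global attractor. If $A$ is bounded and $f(A)=A$ then it follows that $A\subset B_R$, and hence $A=f^j(A)\subset f^j(B_R)$ for every $j$.
\end{proof}

\section{Dissipative extension of homeomorphisms}

We now replace $\varphi$ by a homeomorphism of $\R^{2n}$. With $\delta=1$, formula (\ref{henon}) below is Klee's extension (Klee, 1955, statement (3.3); cf.\ Proposition 5.3 of Robinson \& S\'anchez-Gabites, 2016). The point is that it still extends $g$ when $\delta$ is small.

\begin{proposition}\label{extend}
Let $X\subset\R^n$ be non-empty and compact, and set $A=X\times\{0\}\subset\R^{2n}$. Suppose that a homeomorphism $g:X\to X$ extends to a continuous map $\varphi:\R^n\to N(X,\epsilon/2)$. Then there is a homeomorphism $f$ of $\R^{2n}$ such that
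$$
f(x,0)=(g(x),0)\qquad\mbox{for all }x\in X,
$$
and $f$ has a global attractor $A_f$ with $A\subset A_f\subset N(A,\epsilon)$.
\end{proposition}

\begin{proof}
Use Theorem \ref{TD} to extend $g^{-1}$ to a bounded continuous map $\psi:\R^n\to\R^n$. Choose $R\ge2\epsilon$ so large that $|\varphi|\le R/2$ and $|\psi|\le R/2$ everywhere, and set $\delta=\epsilon/(4R)\le1/8$. Define $f(x,y)=(u,v)$, where
\begin{equation}\label{henon}
u=\varphi(x)+\delta y,\qquad v=\delta\,(x-\psi(u)).
\end{equation}
This is a homeomorphism of $\R^{2n}$, with inverse given by
$$
x=\psi(u)+v/\delta,\qquad y=(u-\varphi(x))/\delta.
$$
If $x\in X$ and $y=0$ then $u=g(x)$ and $\psi(u)=x$, so $v=0$. Thus $f(x,0)=(g(x),0)$, and in particular $f(A)=A$.

If $r\ge R$ and $(x,y)\in B_r$ then
\begin{equation}\label{estimate}
|f(x,y)-(\varphi(x),0)|=\delta\,|(y,x)-(0,\psi(u))|\le2\delta r.
\end{equation}
Hence $|f(x,y)|\le R/2+r/4\le3r/4$, and Lemma \ref{absorb} gives a global attractor with $A\subset A_f\subset f(B_R)$. For $r=R$ the right-hand side of (\ref{estimate}) is $\epsilon/2$. Since $(\varphi(x),0)\in N(A,\epsilon/2)$, it follows that $f(B_R)\subset N(A,\epsilon)$.
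\end{proof}

\section{Finite-dimensional models of the dynamics}

It remains only to apply these results to an embedded copy of $\A$.

\begin{theorem}\label{main}
Let $E$ be a normed linear space and let $F:E\to E$ be a continuous map with a global attractor $\A$. Suppose that $F$ is injective on $\A$ and that $\dim(\A)\le k$, and let $n\ge2k+1$. Then there is a homeomorphism $e:\A\to A\subset\R^{2n}$ with the following property. For every $\epsilon>0$ there is a homeomorphism $f:\R^{2n}\to\R^{2n}$ such that
$$
F|_\A=e^{-1}\circ f\circ e,
$$
and $f$ has a global attractor $A_f$ with
$$
A\subset A_f\subset N(A,\epsilon).
$$
\end{theorem}

Taking $F$ to be a homeomorphism and $n=2k+2$ gives the theorem of Robinson \& S\'anchez-Gabites, while $n=2k+1$ lowers the dimension to $4k+2$.

\begin{proof}
By Theorem \ref{MN} there is a homeomorphism $p:\A\to X\subset\R^n$. Set $e(a)=(p(a),0)$, so that $A=X\times\{0\}$, and let $g=p\circ F\circ p^{-1}$. Given $\epsilon>0$, Lemma \ref{near} extends $g$ to a continuous map $\varphi:\R^n\to N(X,\epsilon/2)$. Proposition \ref{extend} now provides $f$ and $A_f$, and
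$$
f(e(a))=(g(p(a)),0)=e(F(a))\qquad\mbox{for all }a\in\A.\qedhere
$$
\end{proof}

\begin{remark}
If $\A$ is the global attractor of a semigroup $S(\cdot)$ of continuous maps that is injective on $\A$, then it is also the global attractor of $F=S(t)$ for each $t>0$. So the theorem covers this case with no further argument.
\end{remark}

\section{Conclusion and open problems}

Cellularity, which was the main ingredient of the earlier proof, is a by-product of this one. In Proposition \ref{extend} the set $f(B_R)$ is a topological ball that contains $A$ in its interior and lies in $N(A,\epsilon)$. Since the set $A$ in Theorem \ref{main} does not depend on $\epsilon$, it is cellular in $\R^{2n}$.

The order of the quantifiers in Theorem \ref{main} matters. If $e$ is allowed to depend on $\epsilon$ then the inclusion $A_f\subset N(A,\epsilon)$ can be arranged by rescaling. In that weaker form the result needs no attraction hypothesis, and holds in dimension $2k+2$. To see this we exchange the coordinates one at a time, a familiar device for comparing embeddings in high codimension (see Kaliman, 1991, for an algebraic instance).

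\begin{proposition}
Let $G$ be a homeomorphism of a non-empty compact metric space $Z$ with $\dim(Z)\le k$, and let $d=2k+2$. For every $\epsilon>0$ there are an embedding $e:Z\to\R^d$ and a homeomorphism $f$ of $\R^d$ such that $f\circ e=e\circ G$ and $f$ has a global attractor $A_f$ with $e(Z)\subset A_f\subset N(e(Z),\epsilon)$.
\end{proposition}

\begin{proof}
For $1\le i\le d$ define $T_i:C^0(Z,\R^d)\to C^0(Z,\R^{d-1})$ by
$$
T_ie=(e_1\circ G,\ldots,e_{i-1}\circ G,\,e_{i+1},\ldots,e_d).
$$
Each $T_i$ is an isomorphism followed by a coordinate projection, so it is continuous and open. By Theorem \ref{MN} and Baire's theorem there is an $e$ for which every $T_ie$ is an embedding; since $T_1e$ is an embedding, so is $e$. Extend $(e_i\circ G-e_i/2)\circ(T_ie)^{-1}$ to a bounded continuous function $\theta_i$ on $\R^{d-1}$. Let $s_i$ be the homeomorphism of $\R^d$ that replaces the coordinate $x_i$ by
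$$
x_i/2+\theta_i(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_d),
$$
and set $f=s_d\circ\cdots\circ s_1$. Starting from $e(z)$, the $i$th step replaces $e_i(z)$ by $e_i(G(z))$, so $f\circ e=e\circ G$. Since $f(x)-x/2$ is bounded, Lemma \ref{absorb} gives a global attractor $A_f\supset e(Z)$. Finally, replace $e$ by $\lambda e$ and $f$ by $x\mapsto\lambda f(x/\lambda)$, with $\lambda>0$ so small that the new attractor $\lambda A_f$ has diameter less than $\epsilon$.
\end{proof}

Robinson \& S\'anchez-Gabites conjecture that one can achieve $A_f=A$ in their theorem. The argument given here does not settle this, since the map $\varphi$ of Lemma \ref{near} is controlled only at the single scale $\epsilon$.

\section{References}

\parindent0pt\parskip3pt

M. Barge \& J. Martin (1990) The construction of global attractors. {\it Proc. Amer. Math. Soc.} {\bf 110}, 523--525.

M. Brown (1960) A proof of the generalized Schoenflies theorem. {\it Bull. Amer. Math. Soc.} {\bf 66}, 74--76.

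J. Dugundji (1951) An extension of Tietze's theorem. {\it Pacific J. Math.} {\bf 1}, 353--367.

A. Eden, C. Foias, B. Nicolaenko, \& R. Temam (1994) {\it Exponential attractors for dissipative evolution equations}. Wiley, New York.

C. Foias, G.R. Sell, \& R. Temam (1988) Inertial manifolds for nonlinear evolutionary equations. {\it J. Differential Equations} {\bf 73}, 309--353.

B.M. Garay (1991) Strong cellularity and global asymptotic stability. {\it Fund. Math.} {\bf 138}, 147--154.

J.K. Hale (1988) {\it Asymptotic behavior of dissipative systems}. American Mathematical Society, Providence, RI.

M. H\'enon (1976) A two-dimensional mapping with a strange attractor. {\it Comm. Math. Phys.} {\bf 50}, 69--77.

W. Hurewicz \& H. Wallman (1941) {\it Dimension theory}. Princeton University Press, Princeton, NJ.

S. Kaliman (1991) Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$. {\it Proc. Amer. Math. Soc.} {\bf 113}, 325--334.

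H. Kato (1998) Attractors in Euclidean spaces and shift maps on polyhedra. {\it Houston J. Math.} {\bf 24}, 671--680.

V.L. Klee (1955) Some topological properties of convex sets. {\it Trans. Amer. Math. Soc.} {\bf 78}, 30--45.

D.R. McMillan (1964) A criterion for cellularity in a manifold. {\it Ann. of Math.} {\bf 79}, 327--337.

E. Pinto de Moura, J.C. Robinson, \& J.J. S\'anchez-Gabites (2011) Embedding of global attractors and their dynamics. {\it Proc. Amer. Math. Soc.} {\bf 139}, 3497--3512.

J.C. Robinson (1999) Global attractors: topology and finite-dimensional dynamics. {\it J. Dynam. Differential Equations} {\bf 11}, 557--581.

J.C. Robinson (2001) {\it Infinite-dimensional dynamical systems}. Cambridge University Press, Cambridge.

J.C. Robinson (n.d.) Online notes, University of Warwick. \url{https://text.www2.warwick.ac.uk/fac/sci/maths/people/staff/james_robinson/lf/venice/reduction.pdf}

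J.C. Robinson \& J.J. S\'anchez-Gabites (2016) On finite-dimensional global attractors of homeomorphisms. {\it Bull. London Math. Soc.} {\bf 48}, 483--498. Preprint version: On finite-dimensional attractors of homeomorphisms, arXiv:1306.5959 (2013).

A.V. Romanov (2000) Finite-dimensional limiting dynamics for dissipative parabolic equations. {\it Sb. Math.} {\bf 191}, 415--429.

R. Temam (1988) {\it Infinite-dimensional dynamical systems in mechanics and physics}. Springer, New York.

\end{document}
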